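\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\renewcommand{\AA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
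\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bR}{{\bf R}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\lcdef}{lcdef}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Local cohomological dimension of cones in singular spaces]{Local cohomological dimension of cones in singular ambient spaces, and varieties of complexity at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ogus and Popa--Shen described topologically the local cohomological dimension of a cone in affine space. We obtain such a description when the ambient space is the cone over any projective variety with a reductive group action of complexity at most one. The bound on the complexity is optimal.
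\end{abstract}

\maketitle

\section{Introduction}

The vanishing of local cohomology along a cone is closely tied to Lefschetz theorems for its base. Let $X\subset \PP^N$ be a complex projective variety of dimension $n$ and codimension $r$, with cone $Z\subset\AA^{N+1}$. A theorem of Ogus \cite[Theorem 4.4]{Ogus}, as formulated by Popa and Shen \cite[Theorem A]{PS}, says that $\lcd(Z,\AA^{N+1})\le r+c$ if and only if
\[\lcdef(X)\le c\quad\text{and}\quad H^i(\PP^N,\CC)\xrightarrow{\ \sim\ }H^i(X,\CC)\ \text{ for } i\le n-1-c.\]
Here $\lcd(Z,W)=\max\{k\mid \cH^k_Z\cO_W\neq0\}$, and $\lcdef(X)=\lcd(X,\PP^N)-r$. The main result of \cite{PS} extends this to the abstract cone $C(X,L)=\Spec\bigoplus_{m\ge0}H^0(X,L^m)$ of an ample line bundle $L$.

In that extension the ambient space is still smooth. The same is true of the general criteria in \cite{MP}, \cite{RSW} and \cite{BBLSZ}, and of the finer calculations for cones in \cite{CDO} and \cite{GRSW}. In this paper we replace $\PP^N$ by a possibly singular projective variety $Y$, and $\AA^{N+1}$ by a cone $W=C(Y,L)$. Local cohomology is then no longer a holonomic $\cD$-module on a smooth variety. Earlier work in this setting includes Faltings' bounds for homogeneous $Y$ \cite{Faltings}, and Speiser's criterion for $\lcd(Z,W)<\dim Y$ in terms of formal functions \cite{Speiser}.

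The literal analogue of Ogus' theorem already fails on a quadric surface, and an example of Serre rules out a Lefschetz criterion valid for all $Y$; see Section \ref{scn:sharp}. We determine the range in which such a criterion holds, in terms of the symmetries of $Y$.

Let $G$ be a connected reductive group. By a \emph{projective $G$-variety} we mean an irreducible $G$-stable closed subvariety $Y$ of the projective space of a representation. (Every normal projective variety with a $G$-action has this form.) Its \emph{complexity} is the minimal codimension of an orbit of a Borel subgroup. Complexity zero means that $Y$ is \emph{spherical}, and we do not require normality. Examples are toric varieties, flag varieties, determinantal varieties and wonderful compactifications. Complexity one includes all varieties with an effective action of a torus of dimension $\dim Y-1$, and products of spherical varieties with arbitrary curves. In particular, the singularities of $W$ need not be rational or Cohen--Macaulay.

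For a closed subset $X\subset Y$, we denote by $X^\epsilon$ a small open regular neighborhood of $X$, for a triangulation compatible with the subvarieties under consideration.

\begin{intro-theorem}\label{thm:main}
Let $Y$ be a projective $G$-variety of complexity at most one, $L$ an ample line bundle, and $W=C(Y,L)$. Let $X\subsetneq Y$ be any closed subset, with cone $Z\subset W$. For a very general Borel subgroup $B\subset G$ and an integer $\ell\geq1$, the following are equivalent:
\begin{enumerate}
\item $\lcd(Z,W)\le \ell$.
\item For every smooth, irreducible, locally closed $B$-stable $V\subset Y$, and every local system $\cL$ on $V$, the restriction maps
\[H^i(V,\cL)\longrightarrow H^i(V\cap X^\epsilon,\cL)\]
are isomorphisms for $i<\dim V-\ell$, and injective for $i=\dim V-\ell$.
\end{enumerate}
If $Y$ is spherical, it suffices in (2) to consider the finitely many $B$-orbits, and local systems of rank one. In every complexity $\ge2$ there are examples in which (2) does not imply (1).
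\end{intro-theorem}

\noindent\emph{Note.} Nothing is assumed about the singularities of $X$ or the positivity of its normal bundle, and no separate local condition appears in (2). When $Y=\PP^N$ and $G=\mathrm{GL}_{N+1}$, the orbits are general affine-linear subspaces, and only constant coefficients occur.

\smallskip

Theorem \ref{thm:main} is a special case of our main technical result, a formula for the coherent cohomological dimension $\cd(U)$. We write $j_V\colon V\hookrightarrow Y$ for the inclusion.

\begin{intro-theorem}\label{thm:cd}
Let $Y$ be a projective $G$-variety of complexity at most one, and $U\to Y$ an \'etale morphism from a nonempty variety. For a very general Borel subgroup $B$ we have
\[\cd(U)=\max\big\{\,i-\dim V\ \big|\ H^i(U,j_{V!}\cL)\neq0\,\big\},\]
where $(V,\cL)$ ranges over the pairs in Theorem \ref{thm:main}(2). If $Y$ is spherical, the maximum is attained by an orbit and a local system of rank one.
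\end{intro-theorem}

The Lie algebra $\fg$ of $G$ acts on the coherent cohomology of $U$, although $G$ does not act on $U$. We use this action to dispose of the unipotent directions in $Y$. The torus directions are handled by a Mellin transform, in the spirit of \cite{LS}, and the one remaining direction by Serre duality on a curve. The first step requires the following statement. For finitely generated modules it is due to Beilinson and Bernstein \cite{BB83}, but our modules are usually not finitely generated.

\begin{intro-theorem}\label{thm:casselman}
Let $H$ be a nonzero $\fg$-module of at most countable dimension. Then $H/\fn H\neq0$ for the nilradical $\fn=[\mathfrak b,\mathfrak b]$ of a very general Borel subalgebra $\mathfrak b$.
\end{intro-theorem}

Since Theorem \ref{thm:cd} allows \'etale maps, it also applies when there is no cone structure. We say that a variety $W$ is \emph{locally of complexity at most one} if it has an \'etale cover by affine varieties, each \'etale over a projective $G$-variety of complexity at most one, for varying $G$. Smooth and toroidal varieties are examples.

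\begin{intro-corollary}\label{cor:local}
Let $W$ be locally of complexity at most one, and let $\iota\colon Z\hookrightarrow W$ be a nonempty closed subset. Then
\[\lcd(Z,W)=\max\big\{\,k\ \big|\ {}^p\cH^k(\iota^!P)\neq0\text{ for some perverse sheaf $P$ on }W\big\}.\]
\end{intro-corollary}

For smooth $W$ this amounts to the formula in \cite{RSW} and \cite{BBLSZ}. For a cone in affine space it gives back the theorems of Ogus and Popa--Shen; see Remark \ref{rmk:PS}.

\section{Main results}

\subsection{Preliminaries}
Varieties are reduced separated schemes of finite type over $\CC$. Local systems have finite rank over $\CC$, and perverse sheaves are algebraically constructible. An inverse system is \emph{pro-zero} if every term receives the zero map from some later term.

\smallskip
\noindent{\bf De Rham complexes.}
Our reference for $\cD$-modules is \cite{HTT}. For a right $\cD$-module $M$ we write $\DR(M)=M\otimes^{\bf L}_\cD\cO$. This is represented by the Spencer complex, whose terms are quasi-coherent and sit in degrees $\le0$. For an $\cO$-module $\cF$ we have $\DR(\cF\otimes_\cO\cD)\simeq\cF$. A differential operator $\cF\to\cF'$ induces a $\cD$-linear map $\cF\otimes\cD\to\cF'\otimes\cD$, from which it is recovered by applying $\DR$.

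\begin{lemma}\label{lem:easy}
If $U$ is quasi-projective and $P\in{}^pD^{\le0}(U)$, then $H^i(U,P)=0$ for $i>\cd(U)$. This applies to $P=\cF[e]$, for any constructible sheaf $\cF$ with support of dimension $\le e$.
\end{lemma}
\begin{proof}
We may assume that $P$ is perverse. Embed $U$ as a closed subset of a smooth variety. By the Riemann--Hilbert correspondence, $H^i(U,P)$ is the algebraic hypercohomology of $\DR(M)$, for a regular holonomic module $M$ supported on $U$. A quasi-coherent sheaf supported on $U$ is a union of iterated extensions of coherent $\cO_U$-modules, so it has no cohomology above degree $\cd(U)$.
\end{proof}

\noindent{\bf Logarithmic connections with parameters.}
Let $\widetilde Y$ be a smooth projective variety, and $E+F$ a reduced simple normal crossing divisor on it. We set
\begin{equation}\label{eqn:snc}
\widetilde U=\widetilde Y\smallsetminus F,\qquad j\colon\widetilde V=\widetilde U\smallsetminus E\hookrightarrow\widetilde U .
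\end{equation}
Let $(R,\fm)$ be a formal power series ring over $\CC$.

\begin{lemma}\label{lem:log}
Let $\cE$ be a vector bundle on $\widetilde Y$, and $\nabla$ an $R$-linear integrable connection on $\cE\otimes_\CC R$ with logarithmic poles along $E+F$. Let $\mathcal C$ be its logarithmic de Rham complex, in degrees $\geq 0$, and let $\cL$ be the local system on $\widetilde V$ defined by $\nabla$ modulo $\fm$.
\begin{enumerate}
\item The $R$-modules $\HH^i(\widetilde U,\mathcal C)$ are finitely generated.
\item Suppose that, modulo $\fm$, all eigenvalues of the residues along $E$ have positive real part. Then
$\bR\Gamma(\widetilde U,\mathcal C)\otimes^{\bf L}_R\CC\simeq\bR\Gamma(\widetilde U,j_!\cL)$.
Hence if $H^i(\widetilde U,j_!\cL)=0$ for all $i\ge i_0$, then $\HH^i(\widetilde U,\mathcal C)=0$ for all $i\ge i_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Twisting by $\cO(-D)$, for a component $D$ of $E+F$, gives a quasi-isomorphic subcomplex whenever the residue along $D$ is invertible \cite[Lemma 2.10]{EV}. Invertibility can be checked modulo $\fm$. So for $p\gg0$ the complex $\mathcal C(pF)$ is quasi-isomorphic to $\mathcal C(*F)$, and (1) follows from the properness of $\widetilde Y$.

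Under the hypothesis in (2), the analytification of $\mathcal C(pF)$ modulo $\fm$ is the derived direct image of $j_!\cL$ on $\widetilde Y$. This is the local calculation of \cite[Chapter II]{Deligne}, which reduces to rank one and one variable. We conclude by GAGA and Nakayama's lemma.
\end{proof}

The proof of (1) also shows that relative logarithmic de Rham cohomology is coherent, for a smooth projective family in which $E+F$ has relative normal crossings.

\smallskip
\noindent{\bf Borel orbits.}
Let $Y$ be a projective $G$-variety, $B$ a Borel subgroup with unipotent radical $B_u$, and write $\operatorname{Lie}B=\fh\oplus\fn$ with $\fh$ a Cartan subalgebra.

\begin{lemma}\label{lem:orbits}
Every irreducible $B$-stable closed subvariety $Y'\subset Y$ has a dense smooth affine $B$-stable open subset $V$ with the following properties.
\begin{enumerate}
\item There is a smooth surjection $f\colon V\to C^\circ$ whose fibers are the $B$-orbits, and $\dim C^\circ$ is at most the complexity of $Y$.
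\item There are $B$-semi-invariant units $t_1,\dots,t_r$ on $V$ and elements $\xi_1,\dots,\xi_r\in\fh$ such that $\xi_k(t_i)=\delta_{ik}t_i$, and such that $T_{V/C^\circ}$ is generated by $\fn$ and the $\xi_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The quotient exists by Rosenlicht's theorem. The bound on its dimension is Vinberg's theorem that complexity does not increase on $B$-stable subvarieties \cite{Vinberg}; see also \cite[Theorem 2.2]{Knop}.

The field $\CC(Y')^{B_u}$ is generated by semi-invariants. Choose semi-invariants $t_i$ whose weights form a basis of the lattice of all weights that occur, and choose the $\xi_k$ dual to them. Then $\CC(Y')^{B_u}=\CC(Y')^B(t_1,\dots,t_r)$. After shrinking $V$, the map $(f,t_1,\dots,t_r)$ is therefore smooth with $B_u$-orbits as fibers. This gives (2).
\end{proof}

\subsection{Coinvariants of countably generated modules}
In this section we prove Theorem \ref{thm:casselman}. The strategy of enlarging the support of a localization one simple root at a time is that of \cite{BB83}.

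We may assume that $\fg$ is semisimple. Let $\cB$ be its flag variety, and $\fn^\circ\subset\cO_\cB\otimes\fg$ the bundle of nilradicals. For a $\fg$-module $H$, set
\[\Delta(H)=(\cO_\cB\otimes H)/\fn^\circ(\cO_\cB\otimes H).\]
The fiber of this quasi-coherent sheaf at a closed point $x$ is $H/\fn_xH$.

The sheaf of algebras $\widetilde\cD=\Delta(U(\fg))$ is flat over its central subalgebra $\Sym\fh$. The center $\fz$ of $U(\fg)$ acts on it through the Harish-Chandra map $\fz\to\Sym\fh$, and both $U(\fg)$ and $\Sym\fh$ are free over $\fz$. We use the localization theorem \cite{BB81} in the following form. Above every maximal ideal $\chi\subset\fz$ there is a maximal ideal $\fa\subset\Sym\fh$ such that $\Gamma(\cB,\widetilde\cD/\fa\widetilde\cD)=U(\fg)/\chi U(\fg)$, and such that quasi-coherent $\widetilde\cD/\fa\widetilde\cD$-modules have no higher cohomology. It follows that
\begin{equation}\label{eqn:BB}
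\Gamma\big(\cB,\Delta(H)/\fa^k\Delta(H)\big)=(\Sym\fh/\fa^k)\otimes_\fz H\quad\text{for all $H$ and $k$.}
\end{equation}
Indeed, by d\'evissage both sides are right exact in $H$ and agree for $H=U(\fg)$, and both commute with direct sums.

\begin{lemma}\label{lem:inj}
For every $\fg$-module $H$, the map $H\to\Gamma(\cB,\Delta(H))$ is injective.
\end{lemma}
\begin{proof}
Suppose that $v\neq0$ is in the kernel. Since $\Gamma$ and $\Delta$ commute with filtered colimits, we may assume that $H$ is finitely generated. After dividing by a maximal submodule not containing $v$, we may assume that every nonzero submodule contains $v$. Then $U(\fg)v$ is simple, so it is killed by a maximal ideal $\chi\subset\fz$.

For $z\in\chi$ and $k\gg0$, the submodules $\ker z^k$ and $z^kH$ intersect trivially, because $H$ is noetherian. The first contains $v$, so the second is zero. Thus a power of $\chi$ kills $H$. Since $(\Sym\fh)_\fa$ is faithfully flat over $\fz_\chi$, the module $H$ embeds in the right-hand side of \eqref{eqn:BB} for $k\gg0$. This is a contradiction.
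\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:casselman}]
It suffices to show that the stalk of $\Delta(H)$ at the generic point is nonzero. Indeed, on an affine open set $\Delta(H)$ is a countable increasing union of coherent subsheaves. A non-torsion section is nonzero in the general fiber of each of those that contain it, hence in the very general fiber of $\Delta(H)$.

By Lemma \ref{lem:inj}, there is a scheme-theoretic point $x\in\cB$ with nonzero stalk $M=\Delta(H)_x$. We choose it of minimal codimension, so that every element of $M$ is killed by a power of $\fm_x$. Assume that $x$ is not the generic point. The only nonempty closed subset of $\cB$ that is a union of fibers for all the $\PP^1$-bundles $\pi_\alpha\colon\cB\to G/P_\alpha$, with $\alpha$ simple, is $\cB$ itself. So for some $\alpha$, the point $x$ is a closed point of the fiber over $y=\pi_\alpha(x)$. By minimality, the stalk of $\Delta(H)$ at the generic point of that fiber is zero.

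Let $A$ be the local ring of $G/P_\alpha$ at $y$, and trivialize $G\to G/P_\alpha$ over $\Spec A$. Let $H'$ be the module of coinvariants of $A\otimes H$ under the nilradical of the tautological parabolic subalgebra. It is an $\mathfrak{sl}_2(A)$-module, and the restriction of $\Delta(H)$ to $\PP^1_A$ is obtained from $H'$ by the same construction $\Delta$ for $\mathfrak{sl}_2$. The diagonal action makes $M$ an $\mathfrak{sl}_2(A)$-module, satisfying the Leibniz rule with respect to functions on $\PP^1_A$. The natural map $\varphi\colon H'\to M$ is $\mathfrak{sl}_2(A)$-linear. It is nonzero, since its image generates $M$ over $\cO_{\cB,x}$.

Choose a coordinate $z$ on $\PP^1$ with $x\in\AA^1_A$. Let $A'=A[t]_{\fm_AA[t]}$, a faithfully flat $A$-algebra, and let $e\in\mathfrak{sl}_2(A')$ be the element acting by the vector field $(z-t)^2\partial_z$. It generates the nilradical at the point $t$. The vanishing of the stalk at the generic point of the fiber says that $e$ is surjective on $H'\otimes_AA'$. Putting $M'=M\otimes_AA'$, we get
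\begin{equation}\label{eqn:div}
0\neq(\varphi\otimes1)(H'\otimes_AA')\subset\bigcap_{k\geq 0}e^kM'.
\end{equation}

Let $p\in A[z]$ be a monic lift of the irreducible polynomial defining $x$ in its fiber. On $M'$, the operator $p(z)$ is locally nilpotent and $p'(z)$ is invertible. The operator $z-t$ is invertible as well, since it divides $p(z)-p(t)$ and $p(t)$ is a unit in $A'$. Hence $w=[e,p(z)]=(z-t)^2p'(z)$ is invertible.

Define the order of a nonzero $v\in M'$ as the least $k$ with $p(z)^kv=0$. If $v$ has order $k$, then
\[p(z)^k\,ev=-k\,w\,p(z)^{k-1}v\neq0.\]
So $e$ strictly increases the order, and $\bigcap_ke^kM'=0$. This contradicts \eqref{eqn:div}.
\end{proof}

\subsection{Twisted de Rham complexes over a curve}\label{scn:curve}
We keep the notation \eqref{eqn:snc}, with $\widetilde Y$ connected. Let $f\colon\widetilde Y\to C$ be a surjection of relative dimension $d$, where $C$ is a point or a smooth projective curve. If $C$ is a curve, we fix a finite set $\Sigma\subset C$ with at least two elements such that $f^{-1}(\Sigma)\subset E\cup F$, and such that over $C^\circ=C\smallsetminus\Sigma$ the map $f$ is smooth and $E+F$ has relative normal crossings. If $C$ is a point, we put $\Sigma=\emptyset$. The sheaf
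\[\Omega^1_f=\Omega^1_{\widetilde Y}(\log(E+F))/f^*\Omega^1_C(\log\Sigma)\]
is locally free of rank $d$, and we write $\Omega^p_f$ for its exterior powers.

Let $t_1,\dots,t_r$ be units on $\widetilde V$, and $S=\CC[s_1,\dots,s_r]$. For each effective divisor $A$ on $\widetilde U$ supported on $E$, consider the complex
\begin{equation}\label{eqn:K}
K_A^\bullet=\Big(\Omega^\bullet_f(-A)\otimes_\CC S,\ \ \mathrm d+\sum_is_i\,\mathrm d\log t_i\Big)
\end{equation}
on $\widetilde U$. Fix $\lambda\in\CC^r$. Let $(R,\fm)$ be the completion of $S$ at $\lambda$, and $\cL_\lambda$ the rank one local system on $\widetilde V$ defined by $\mathrm d+\sum\lambda_i\,\mathrm d\log t_i$.

\begin{proposition}\label{prop:curve}
Let $q$ be an integer, and assume the following.
\begin{enumerate}
\item[(a)] $H^i(\widetilde U\cap f^{-1}(c),j_!\cL_\lambda)=0$ for all $c\in C^\circ$ and $i\ge d+q$.
\item[(b)] If $C$ is a curve, $H^i\big(\widetilde U,j_!(\cL_\lambda\otimes f^*\cL)\big)=0$ for all local systems $\cL$ on $C^\circ$ and all $i\ge d+1+q$.
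\end{enumerate}
Then the inverse system $\Phi(A)=\HH^{d+q}(\widetilde U,K^\bullet_A\otimes_SR)$ is pro-zero.
\end{proposition}

\begin{proof}
Take any $A$ large enough that the residues of $\mathrm d+\sum\lambda_i\,\mathrm d\log t_i$ on $\cO(-A)$ along $E$ have positive real part. If $C$ is a point, then $\Phi(A)=0$ by (a) and Lemma \ref{lem:log}.

Suppose that $C$ is a curve. We will show that $\Phi(A+mf^*\Sigma)\to\Phi(A)$ is zero for $m\gg0$. Set
\[\cG=\bR(f|_{\widetilde U})_*(K_A^\bullet\otimes_SR)[d],\qquad\text{so that}\quad\Phi(A+mf^*\Sigma)=\HH^q(C,\cG(-m\Sigma)).\]
The cohomology sheaves $\cH^a$ of $\cG$ are quasi-coherent $\cO_C\otimes R$-modules. They are coherent over $C^\circ$, by the relative form of Lemma \ref{lem:log}(1). They carry the $R$-linear Gauss--Manin connection, with logarithmic poles along $\Sigma$.

Let $\cE$ be a vector bundle on $C$ with a connection having logarithmic poles along $\Sigma$, and write $\cE_m=\cE(-m\Sigma)$. The Leray spectral sequence has terms
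\[E_2^{i,a}(\cE,m)=\HH^i\big(C,\ \cH^a\otimes\cE_m\xrightarrow{\nabla}\Omega^1_C(\log\Sigma)\otimes\cH^a\otimes\cE_m\big),\qquad 0\le i\le2.\]
It converges to the hypercohomology, in degree $d+i+a$, of the absolute logarithmic de Rham complex of $f^*\cE_m(-A)\otimes R$ on $\widetilde U$, twisted as in \eqref{eqn:K}. For $m\gg0$, Lemma \ref{lem:log}(2) and (b) show that the limit vanishes when $i+a\ge q+1$. The only differentials are $E_2^{0,a}\to E_2^{2,a-1}$. Therefore, for each $\cE$ and all $m\gg0$,
\begin{equation}\label{eqn:ss}
E_2^{1,a}(\cE,m)=0\ \text{ for }a\ge q,\quad\text{and}\quad E_2^{0,q}(\cE,m)\twoheadrightarrow E_2^{2,q-1}(\cE,m).
\end{equation}

\smallskip
\noindent\emph{Step 1: for $a\ge q$, the sheaf $\cH^a$ is supported on $\Sigma$.}
Let $a$ be maximal with $\cH^a|_{C^\circ}\neq0$. The annihilator of this module is stable under the vector fields on $C^\circ$, so it has the form $\cO(C^\circ)\otimes J$ for an ideal $J\subset\fm$. Hence the fiber of $\cH^a$ at $(c,\fm)$ is nonzero for $c\in C^\circ$. By base change and Lemma \ref{lem:log}(2), this fiber is $H^{d+a}(\widetilde U\cap f^{-1}(c),j_!\cL_\lambda)$. Thus $a<q$ by (a).

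\smallskip
\noindent\emph{Step 2: for $a\ge q$ and $c\in\Sigma$, the stalk $P=\cH^a_c$ is finitely generated over $R$.}
Let $z$ be a local coordinate at $c$, and let $P_k=\ker(z^k\colon P\to P)$. By Step 1, $P$ is the union of the $P_k$.

We first check that $P_1$ is finitely generated. It is a quotient of a hypercohomology module of $(K_A^\bullet/K^\bullet_{A+f^*c})\otimes_SR$. This complex has a finite filtration with quotients $(K^\bullet_{A'}/K^\bullet_{A'+D})\otimes_SR$, where $D$ is a component of $f^{-1}(c)$. Since $f^*\mathrm d\log z$ has nonzero residue along $D$, the natural map
\[\Omega^1_D\big(\log(E+F-D)|_D\big)\longrightarrow\Omega^1_f|_D\]
is an isomorphism. So each quotient is the restriction to $D\cap\widetilde U$ of the de Rham complex of a logarithmic connection of rank one on $D$, and Lemma \ref{lem:log}(1) applies.

Multiplication by $z^{k-1}$ embeds $P_k/P_{k-1}$ in $P_1$, so all the $P_k$ are finitely generated. They are stable under $\theta=\nabla_{z\partial_z}$. As $R$ is complete, they decompose according to the generalized eigenvalues of $\theta$ modulo $\fm$, and we obtain $P=\bigoplus_{\beta\in\CC}P^\beta$. Let $\Lambda$ be the finite set of eigenvalues on $P_1$. The eigenvalues on $P_k/P_{k-1}$ lie in $\Lambda-(k-1)$. Hence each $P^\beta$ is finitely generated, and it vanishes unless $\beta=\alpha-m$ with $\alpha\in\Lambda$ and $m\geq0$ an integer.

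Fix $\alpha\in\Lambda$. Since $\Sigma$ has at least two points, there is a form $\eta\in H^0(C,\Omega_C^1(\log\Sigma))$ with residue $-\alpha$ at $c$. Take $\cE=(\cO_C,\mathrm d+\eta)$. After a formal change of frame, the contribution of $c$ to $E_2^{1,a}(\cE,m)$ is the cokernel of $\theta-\alpha+m$ on $P$. By Nakayama's lemma, it is nonzero if $P^{\alpha-m}\neq0$. So \eqref{eqn:ss} gives $P^{\alpha-m}=0$ for $m\gg0$. Only finitely many $P^\beta$ are therefore nonzero, which completes Step 2.

\smallskip
It follows that $\cH^q$ is killed by a power of the ideal of $\Sigma$. It also follows that $E_2^{0,q}(\cE,m)=0$ for every $\cE$ and $m\gg0$, because an endomorphism of a finitely generated $R$-module becomes invertible after adding a large integer. By \eqref{eqn:ss},
\begin{equation}\label{eqn:top}
E_2^{2,q-1}(\cE,m)=0\quad\text{for every $\cE$ and all $m\gg0$.}
\end{equation}

\smallskip
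\noindent\emph{Step 3: $H^1(C,\cH^{q-1}(-m\Sigma))=0$ for all $m$.}
This $R$-module is finitely generated, being a quotient of $H^1$ of any coherent $\cO_C\otimes R$-submodule with the same restriction to $C^\circ$. Suppose it is nonzero, and set $\cF=\cH^{q-1}/\fm\cH^{q-1}$. By Nakayama's lemma and the right exactness of $H^1$, we have $H^1(C,\cF(-m\Sigma))\ne0$. Serre duality then shows that
\[\Gamma=\bigcup_k\operatorname{Hom}_{\cO_C}(\cF,\cO_C(k\Sigma))\ \subset\ H^0\big(C^\circ,(\cF|_{C^\circ})^\vee\big)\]
is nonzero.

The subspace $\Gamma$ is stable under functions and vector fields on $C^\circ$, because these have poles of finite order along $\Sigma$ and the connection on $\cF$ is logarithmic. Thus $\Gamma$ defines a subconnection of $(\cF|_{C^\circ})^\vee$. Let $\cV$ be the quotient of $\cF$ by the common kernel of the elements of $\Gamma$. It inherits a logarithmic connection. Finitely many generators of $\Gamma$ embed $\cV$ in a sum of copies of some $\cO_C(k\Sigma)$, so it is a nonzero vector bundle on $C$.

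Take $\cE=\cV^\vee$. The horizontal surjection $\cH^{q-1}\otimes\cE\to\cO_C$ induces, for every $m'\ge1$, a surjection
\[E_2^{2,q-1}(\cE,m')\twoheadrightarrow\HH^2\big(C,\Omega^\bullet_C(\log\Sigma)(-m'\Sigma)\big)=H^2_c(C^\circ,\CC)\neq0.\]
This contradicts \eqref{eqn:top}.

\smallskip
By Step 3 we have $\Phi(A+mf^*\Sigma)=H^0(C,\cH^q(-m\Sigma))$ for all $m\geq 0$. By Step 2, its map to $\Phi(A)$ is zero for $m\gg0$.
\end{proof}

\subsection{Proof of the main result}
The proof below uses the inverse system $K_A^\bullet$ as an extension by zero, in the sense introduced by Deligne for coherent sheaves \cite{DeligneRD}.

\begin{proof}[Proof of Theorem \ref{thm:cd}]
Let $Y\subset\PP$ be the equivariant embedding, and put $q=\cd(U)$. The map $U\to Y$ is quasi-affine, so $\cO_U(1)$ is ample. By Lemma \ref{lem:easy}, the maximum in the statement is at most $q$. We need to show that the value $q$ is attained.

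\smallskip
\noindent\emph{Step 1: reduction to a $B$-equivariant module.}
For a quasi-coherent right $\cD_\PP$-module $M$ supported on $Y$, set
\[T(M)=\HH^q(U,\DR(M)).\]
Here $\DR(M)$ is regarded as a complex of \'etale sheaves supported on $Y$. (If $U$ is open in $Y$, one can use the Zariski topology.) As in Lemma \ref{lem:easy}, the hypercohomology vanishes above degree $q$, so $T$ is right exact.

Every coherent sheaf on $U$ is a quotient of a sum of line bundles $\cO_U(-m)$. We can therefore choose $m$ with $H=H^q(U,\cO_U(-m))\neq0$. This space has at most countable dimension, and it equals $T(N)$ for $N=\cO_Y(-m)\otimes_{\cO_\PP}\cD_\PP$.

The group $G$ acts on $N$, compatibly with its action on $\cD_\PP$. So $\xi\in\fg$ acts on the associated left module in two ways: by differentiating the group action, and as a vector field. The first action minus the second is a $\cD$-linear endomorphism $\sigma(\xi)$ of $N$, and $\sigma$ is a $G$-equivariant homomorphism of Lie algebras. This makes $H=T(N)$ a $\fg$-module. By Theorem \ref{thm:casselman}, for very general $B$ we have
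\[T(N/\sigma(\fn)N)=H/\fn H\neq0.\]
Divide $N/\sigma(\fn)N$ by a $B$-stable $\cD$-submodule that is maximal with the property that $T$ of the quotient is nonzero. We obtain a coherent $\cD_\PP$-module $M$, with a $B$-action, such that $\sigma(\fn)M=0$, $T(M)\ne0$, and
\begin{equation}\label{eqn:onto}
T(M')\twoheadrightarrow T(M)\quad\text{for every $B$-stable $\cD$-submodule }0\neq M'\subset M.
\end{equation}

\smallskip
\noindent\emph{Step 2: an eigenvector.}
Let $Y'$ be an irreducible component of $\Supp M$. Take $V$, $f\colon V\to C^\circ$, $t_i$ and $\xi_i$ as in Lemma \ref{lem:orbits}, so that $\dim C^\circ\le1$. After shrinking, we may assume that $V$ is open in $\Supp M$ and that $\omega_{C^\circ}$ is trivial. By Kashiwara's equivalence, the sections of $M$ along $V$ that are killed by the ideal of $V$ form a module $\omega_V\otimes M_V$, where $M_V$ is a nonzero coherent left $\cD_V$-module. Its $\cO_V$-torsion submodule is $\cD_V$-coherent and $B$-stable. After shrinking again, $M_V$ is torsion-free.

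The rational $B$-module $\Gamma(V,M_V)$ contains an eigenvector $u\neq0$, say of weight $\nu$. Define commuting $\cD$-linear endomorphisms of $M$ by
\[s_i=\nu(\xi_i)-\sigma(\xi_i).\]
They are defined on all of $\PP$, and make $M$ a module over $S=\CC[s_1,\dots,s_r]$. The vector fields coming from $\fn$ kill $u$, while the vector field $\xi_i$ sends $u$ to $s_iu$. By Lemma \ref{lem:orbits}(2),
\begin{equation}\label{eqn:u}
\nabla_{V/C^\circ}\,u=\sum_i\mathrm d\log t_i\otimes s_iu.
\end{equation}

Let $C$ be the smooth compactification of $C^\circ$. After deleting finitely many fibers from $V$ if $C$ is a curve, resolution of singularities gives:
\begin{itemize}
\item a projective birational map $\rho\colon Y_1\to Y'$, an isomorphism over $V$, such that $Y_1$ is smooth, $E_1=Y_1\smallsetminus V$ is a simple normal crossing divisor, and $f$ extends to a map $Y_1\to C$ that is smooth over $C^\circ$, with $E_1$ having relative normal crossings there;
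\item a compactification $\widetilde Y$ of $\widetilde U=U\times_YY_1$ whose connected components are as in Section \ref{scn:curve}, with $E$ the closure of the preimage of $E_1$.
\end{itemize}
For effective divisors $A$ supported on $E_1$, formula \eqref{eqn:K} defines complexes $K_A^\bullet$ on $Y_1$. Their pullbacks to $\widetilde U$ are cofinal among the complexes in Section \ref{scn:curve}.

\smallskip
\noindent\emph{Step 3: extension across the boundary.}
Let $I\subset\cO_\PP$ be the ideal of $\Supp M\smallsetminus V$, and let $\PP^\circ$ be the complement of this closed set. The ideals $\cO_{Y_1}(-A)$ are cofinal with the powers of $I\cO_{Y_1}$. For $\cF$ coherent on $Y_1$, the module $\bigoplus_kR^i\rho_*(I^k\cF)$ is finitely generated over the Rees algebra of $I$ \cite[3.3.2]{EGA}. For $i>0$ it vanishes on $\PP^\circ$. This has two consequences:
\begin{enumerate}
\item[(i)] given $A$ and $k$, we have $\rho_*K^p_{A'}\subset I^k\rho_*K_A^p$ for $A'$ large;
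\item[(ii)] the systems $R^i\rho_*K^p_A$ are pro-zero for $i>0$.
\end{enumerate}

The differential of $K_A^\bullet$ is an $S$-linear differential operator. Hence we can define the $\cD_\PP\otimes S$-module
\[Q_A=\operatorname{coker}\big(\rho_*K_A^{d-1}\otimes\cD_\PP\longrightarrow\rho_*K_A^d\otimes\cD_\PP\big).\]
Since $q=\cd(U)$, right exactness gives $T(Q_A)=\HH^{d+q}(U,\rho_*K_A^\bullet)$. By (ii), the maps
\begin{equation}\label{eqn:pro}
T(Q_A)\longrightarrow\HH^{d+q}(\widetilde U,K_A^\bullet)
\end{equation}
have pro-zero kernel and cokernel.

Over $\PP^\circ$ we have $\rho_*K_A^d\simeq\omega_V\otimes S$. Consider the $\cO\otimes S$-linear map
\[\psi\colon\omega_V\otimes S\longrightarrow M|_{\PP^\circ},\qquad\gamma\otimes p(s)\longmapsto\gamma\otimes p(s)u.\]
Equation \eqref{eqn:u} says exactly that the induced $\cD$-linear map factors through $Q_A|_{\PP^\circ}$.

The sheaf $\rho_*K^d_0$ is coherent over $\cO_\PP\otimes S$, so $\psi$ extends to $I^k\rho_*K_0^d\to M$ for some $k$. By (i), it extends to $\rho_*K^d_A\to M$ for large $A$. The composition
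\[\rho_*K_A^{d-1}\longrightarrow\rho_*K_A^d\otimes\cD_\PP\longrightarrow M\]
is $\cO_\PP\otimes S$-linear and vanishes on $\PP^\circ$. By (i) again, it vanishes everywhere once $A$ is enlarged. We have thus constructed compatible $\cD_\PP\otimes S$-linear maps $Q_A\to M$ for all large $A$.

Choose a $B$-stable coherent $\cO_\PP$-submodule $M_0\subset M$ whose restriction to $\PP^\circ$ is $\omega_V\otimes u$. The image of $Q_A$ contains $M_0$ over $\PP^\circ$, so it contains $I^kM_0$ for some $k$. It therefore contains the nonzero $B$-stable submodule $(I^kM_0)\cdot\cD_\PP$. By \eqref{eqn:onto} and right exactness,
\begin{equation}\label{eqn:surj}
T(Q_A)\twoheadrightarrow T(M)\quad\text{for all large }A.
\end{equation}

\smallskip
\noindent\emph{Step 4: conclusion.}
Choose $\lambda\in\CC^r$ at which the localization of the $S$-module $T(M)$ is nonzero, and let $R$ be the completion of $S$ at $\lambda$. By faithful flatness, $T(M)\otimes_SR\neq0$. By \eqref{eqn:surj} and \eqref{eqn:pro}, the system $\HH^{d+q}(\widetilde U,K_A^\bullet\otimes_SR)$ is not pro-zero. So one of the hypotheses of Proposition \ref{prop:curve} fails on some component of $\widetilde Y$.

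The map $\widetilde U\to U$ is proper, and identifies $\widetilde V$ with the preimage of $V$. Hence there is a pair $(V',\cL')$ with
\[H^i(U,j_{V'!}\cL')\neq0\quad\text{for some }i\ge\dim V'+q.\]
If (a) fails, $V'$ is the $B$-orbit $V\cap f^{-1}(c)$ and $\cL'=\cL_\lambda$. If (b) fails, $V'=V$ and $\cL'=\cL_\lambda\otimes f^*\cL$. When $Y$ is spherical, $C$ is a point and only the first case occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $U=Y\smallsetminus X$. Since $W$ is affine and $W\smallsetminus Z$ is the $\CC^*$-bundle over $U$ associated to $L$, we have
\[H^{i+1}_Z(\cO_W)=\bigoplus_{m\in\mathbb Z}H^i(U,L^m)\quad\text{for }i\geq1.\]
So (1) is equivalent to $\cd(U)\le\ell-1$.

For $V$ of dimension $e$, Verdier duality gives
\[H^{2e-i}(U,j_{V!}\cL^\vee)^\vee\simeq H^i_c(U,\bR j_{V*}\cL)\simeq H^i(V,V\cap X^\epsilon;\cL).\]
By Theorem \ref{thm:cd}, the inequality $\cd(U)\le\ell-1$ holds if and only if all these groups vanish for $i\le e-\ell$. This is condition (2). The refinement for spherical $Y$ follows in the same way, and the last assertion is Example \ref{ex:serre} below.
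\end{proof}

\section{Other applications}

\subsection{Local cohomological dimension via perverse sheaves}
We now pass to closed subsets that need not be cones.

\begin{proof}[Proof of Corollary \ref{cor:local}]
Let $\ell=\lcd(Z,W)$. Locally, embed $W$ in a smooth variety, and let $P$ correspond to a regular holonomic module $M$ supported on $W$. Then ${}^p\cH^k(\iota^!P)$ corresponds to $\cH^k_ZM$. This vanishes for $k>\ell$, by the d\'evissage in Lemma \ref{lem:easy}.

It remains to attain the value $\ell$. If $\ell=0$, take a skyscraper sheaf on $Z$. If $\ell=1$, then $Z$ is not open, and we take the intersection complex of an irreducible curve that meets $Z$ and is not contained in it.

Suppose that $\ell\ge2$. Choose an affine \'etale chart $h\colon W'\to W$ as in the definition, such that the preimage $\iota'\colon Z'\hookrightarrow W'$ of $Z$ has $\lcd(Z',W')=\ell$. Then $\cd(W'\smallsetminus Z')=\ell-1$. Theorem \ref{thm:cd} provides $P'\in{}^pD^{\le0}(W')$ with $H^{\ell-1}(W'\smallsetminus Z',P')\neq0$. Artin vanishing on $W'$ gives $H^\ell(Z',\iota'^!P')\ne0$, and Artin vanishing on $Z'$ then gives $\iota'^!P'\notin{}^pD^{<\ell}$. The same holds for one of the perverse cohomology sheaves of $P'$, so we may assume that $P'$ is perverse.

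As $h$ is affine and quasi-finite, $\bR h_*$ is $t$-exact and kills no nonzero perverse sheaf. By base change, $P=\bR h_*P'$ has the required property.
\end{proof}

\begin{remark}[{\bf The case when $W$ is smooth}]\label{rmk:PS}
Let $W$ be smooth of dimension $e$, with diagonal embedding $\delta$. Then
\[\iota_*\iota^!P\simeq\delta^!\big(\iota_*\iota^!\CC_W[2e]\boxtimes P\big),\]
and $\delta^!$ raises perverse degrees by at most $e$. So the maximum in Corollary \ref{cor:local} is attained by $\CC_W[e]$. By duality, $\lcdef(Z)\le c$ if and only if $\CC_Z[\dim Z]\in{}^pD^{\ge-c}$, as in \cite{RSW} and \cite{BBLSZ}.

Now let $Z=C(X,L)$, with vertex $x$ and $\dim X=n$. Away from $x$, the condition says that $\lcdef(X)\le c$. At $x$, it says that the reduced cohomology of $Z\smallsetminus\{x\}$ vanishes in degrees $\le n-1-c$. By the Gysin sequence, this means that $c_1(L)\colon H^i(X,\CC)\to H^{i+2}(X,\CC)$ is bijective for $-1\le i\le n-3-c$ and injective for $i=n-2-c$. This is the criterion for abstract cones in \cite{PS}, which specializes to that of Ogus.
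\end{remark}

\subsection{Affineness, and optimality of the hypotheses}\label{scn:sharp}
If $U$ is Stein and $P\in{}^pD^{\le0}(U)$, then $H^i(U,P)=0$ for $i>0$. This is \cite[Theorem 10.3.8]{KS}, applied after a closed analytic embedding of $U$ in an affine space. Combining it with Theorem \ref{thm:cd} and Serre's criterion for affineness, we obtain:

\begin{corollary}
A variety that is \'etale over a projective $G$-variety of complexity at most one is affine if and only if it is Stein.
\end{corollary}

We end with the two examples mentioned in the Introduction.

\begin{example}[{\bf The cohomology of $Y$ is not enough}]
Let $Y=\PP^1\times\PP^1\subset\PP^3$ and $X=\{p\}\times\PP^1$, so that $Z$ is a plane in the quadric cone $W$. The curve $X$ is smooth, and $H^i(Y,\CC)\to H^i(X,\CC)$ is an isomorphism for $i\le1$. The literal analogue of Ogus' theorem would give $\lcd(Z,W)=1$. However, for $G=\mathrm{SL}_2\times\mathrm{SL}_2$ and general $B$, there is an orbit $\{p'\}\times\AA^1$ disjoint from $X^\epsilon$. It violates Theorem \ref{thm:main}(2) for $\ell=1$, and indeed $\lcd(Z,W)=2$.
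\end{example}

\begin{example}[{\bf Complexity two}]\label{ex:serre}
Let $Y$ be the ruled surface associated to the nonsplit extension of $\cO$ by $\cO$ on an elliptic curve, and let $X$ be its section of self-intersection zero. Serre observed that $U=Y\smallsetminus X$ is biholomorphic to $(\CC^*)^2$ but is not affine \cite[Example VI.3.2]{Hartshorne}. Since $U$ is Stein, condition (2) in Theorem \ref{thm:main} holds with $\ell=1$ for \emph{all} pairs $(V,\cL)$. Since $U$ is not affine, $\lcd(Z,W)>1$.

For the trivial group, $Y$ has complexity two. The open subset $U\times\AA^{k-2}\subset Y\times\PP^{k-2}$ gives a counterexample in each complexity $k\ge2$. Moreover, the automorphisms of the extension give an action of the additive group on $Y$ with orbits of codimension one. So the reductivity of $G$ cannot be dropped either.
\end{example}

\end{document}
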